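\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{claim}{Claim}[dfn]

\renewcommand{\subset}{\subseteq}
\newcommand{\power}{\wp}
\newcommand{\uphar}{\mathbin{\upharpoonright}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pmax}{\mathbb{P}_{\mathrm{max}}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\LSA}{\mathsf{LSA}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}

\title{On the $\omega$-club filter at $\omega_3$ and the Largest Suslin Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
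We give a short proof of a theorem of Aksornthong, Gappo, Holland and Sargsyan: relative to a Woodin limit of Woodin cardinals, it is consistent with $\ZFC$ that the $\omega$-club filters on $\omega_1$, $\omega_2$ and $\omega_3$ all restrict to ultrafilters in $\HOD$. We start from a model of the Largest Suslin Axiom and add the required club subset of $\omega_3$ by forcing. Apart from the published consistency of that axiom, no inner model theory is used.
\end{abstract}

\maketitle

\section{Introduction}

Woodin's $\Pmax$ forcing \cite{Woodin} turns the $\Theta$ of a determinacy model into $\omega_3$. Strong determinacy hypotheses have therefore become a source of $\ZFC$ models with unusual behavior at $\omega_3$; see \cite{CLSSSZ, LS, AGHS}. The present paper gives a short proof of the main theorem of \cite{AGHS}, which concerns the club filter and $\HOD$.

The background is Woodin's $\HOD$ dichotomy \cite{SEM}. Above an extendible cardinal, either $\HOD$ computes successors of singular cardinals correctly, or all regular cardinals are $\omega$-strongly measurable in $\HOD$. The $\HOD$ conjecture predicts the first alternative.

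\begin{dfn}[\cite{SEM, BH}]
Let $\lambda$ be an uncountable regular cardinal, and let $\Cof(\omega)$ be the class of ordinals of cofinality $\omega$.
\begin{enumerate}
\item $\lambda$ is \emph{$\omega$-strongly measurable in $\HOD$} if, for some $\HOD$-cardinal $\eta$ with $(2^\eta)^{\HOD}<\lambda$, no partition of $\lambda\cap\Cof(\omega)$ into $\eta$ stationary sets belongs to $\HOD$. It is \emph{$(\lambda\cap\Cof(\omega),{<}2)$-strongly measurable in $\HOD$} if $\eta=2$ works.
\item The \emph{$\omega$-club filter} $\mu_\lambda$ consists of the subsets of $\lambda$ that contain $C\cap\Cof(\omega)$ for some club $C\subset\lambda$.
\end{enumerate}
\end{dfn}

Thus $\eta=2$ works exactly when $\mu_\lambda\cap\HOD$ is an ultrafilter in $\HOD$. Ben-Neria and Hayut \cite{BH} made all successors of regular cardinals $\omega$-strongly measurable in $\HOD$ at once. They asked \cite[Question 4.11]{BH} whether one can have $\eta=2$ at $\omega_3$, as one does at $\omega_1$ and $\omega_2$ in the $\Pmax$ extension of $L(\R)$. The answer is yes.

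\begin{thm}[Aksornthong, Gappo, Holland \& Sargsyan, \cite{AGHS}]\label{main}
If $\ZFC$ is consistent with a Woodin limit of Woodin cardinals, then $\ZFC$ is consistent with the statement that $\mu_\lambda\cap\HOD$ is an ultrafilter in $\HOD$ for every $\lambda\in\{\omega_1,\omega_2,\omega_3\}$.
\end{thm}

The proof in \cite{AGHS} analyzes a Chang-type model built over a hod mouse, and finds the necessary clubs inside that model by means of condensing sets. Blue, Larson and Sargsyan \cite{BLS} have since obtained the conclusion for all uncountable regular cardinals. Their proof forces over a Nairian model and reads the clubs off the iteration trees that produce $\HOD$. We derive Theorem~\ref{main} from the following result, whose proof involves no mice.

\begin{thm}\label{general}
Assume $\ZF+\AD^+$. Let $\kappa$ be a regular member of the Solovay sequence such that $\mu_\kappa$ is a $\kappa$-complete normal ultrafilter, and let $\Gamma$ be the collection of sets of reals of Wadge rank less than $\kappa$. Then $\HOD_\Gamma$ has a forcing extension satisfying $\ZFC$ in which $\kappa=\omega_3$ and $\mu_\lambda\cap\HOD$ is an ultrafilter in $\HOD$ for every $\lambda\in\{\omega_1,\omega_2,\omega_3\}$.
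\end{thm}

By classical descriptive set theory, the Largest Suslin Axiom ($\LSA$) provides such a $\kappa$. Sargsyan and Trang \cite{ST} proved $\LSA$ consistent relative to a Woodin limit of Woodin cardinals. That deep theorem is our only use of inner model theory. It serves only to supply a model of determinacy, as the existence of a suitable hod mouse does in \cite{AGHS}.

The idea is that the clubs witnessing membership in $\mu_\kappa$ need not belong to $\HOD_\Gamma$. Their proper initial segments do belong to it, by the Coding Lemma. This is enough to show that, after $\Pmax$, a club diagonalizing $\mu_\kappa\cap\HOD$ can be added without adding $\omega_2$-sequences. The same forcing also gives the Axiom of Choice.

Several ingredients come from earlier work. The use of $\Pmax$ followed by a homogeneous poset, and the treatment of $\omega_1$ and $\omega_2$, are as in \cite{AGHS}. Forcing over $\HOD_\Gamma$ with help from the surrounding determinacy model is a method of \cite{CLSSSZ}, and Lemma~\ref{covering} is a relative of the Vop\v{e}nka arguments in Section 2 of that paper. It is noted in \cite{DIMT} that $\LSA$ yields models in which $\Theta$ is measurable. Our poset is a variant of the Mathias-type club forcing of \cite{BH}, from which we take the homogeneity argument. Its distributivity is proved in the manner of Abraham and Shelah \cite{AS}.

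\section{Analysis of the ground model}

\subsection{Definitions and notations}

Let $V$ be a model of $\ZF+\AD^+$, and recall that $\AD^+$ includes $\AD$ and $\DC_{\R}$. Ordinal definability, $\HOD$ and $\mu_\lambda$ refer to $V$ unless another model is named. See \cite[Section 2]{CLSSSZ} for the Solovay sequence; all of its members are greater than $\omega_2$. The theory $\LSA$ is $\ZF+\AD^+$ together with the statement that there is a largest Suslin cardinal and it belongs to the Solovay sequence.

Fix $\kappa$ as in Theorem~\ref{general}. For $\alpha\leq\kappa$, let $\Gamma_\alpha$ be the collection of sets of reals of Wadge rank less than $\alpha$. Put
\[
\Gamma=\Gamma_\kappa,\qquad W=\HOD_\Gamma,\qquad U=\mu_\kappa\cap\HOD.
\]
Here $W$ is the class of sets that are hereditarily ordinal definable from members of $\Gamma$. Every ordinal definable subset of $W$ is an element of $W$. The set $U$ belongs to $\HOD$, so it is well-orderable in $W$.

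Let $\Phi(\eta,Z)$ be the set defined from $Z\in\Gamma$ by the $\eta$-th ordinal definition if there is such a set and it lies in $W$, and let $\Phi(\eta,Z)=\emptyset$ otherwise. Then
\[
\Phi\colon\Ord\times\Gamma\to W
\]
is a surjection definable from $\kappa$, and its restriction to each $\eta\times\Gamma$ belongs to $W$.

A poset is \emph{homogeneous} if any two conditions have extensions below which the poset is isomorphic. In that case, a set of ordinals definable in the generic extension from ground model parameters is definable in the ground model from those parameters and the poset.

Fix a $W$-generic $G\subset\Pmax$ and let $M=W[G]$. The goal of this section is the following theorem.

\begin{thm}\label{properties}
The following hold in $M$.
\begin{enumerate}
\item $\kappa=\omega_3$, and $\kappa$ is regular.
\item If $\mathcal{B}\subset U$ has size at most $\kappa$, then there is $A\in U$ such that $A\setminus B$ is bounded in $\kappa$ for every $B\in\mathcal{B}$.
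\item Let $A\in U$, $f\colon\kappa\to\kappa$ and $\beta<\kappa$. Then there is an increasing continuous sequence $\langle\gamma_\xi\mid\xi\leq\omega_2\rangle$ of ordinals between $\beta$ and $\kappa$ such that $f(\gamma_\xi)<\gamma_{\xi+1}$ for all $\xi<\omega_2$, and every $\gamma_\xi$ of cofinality $\omega$ is in $A$.
\end{enumerate}
\end{thm}

\subsection{Results from the literature}

\begin{thm}[Sargsyan \& Trang, {\cite[Chapter 10]{ST}}]\label{conLSA}
If $\ZFC$ is consistent with a Woodin limit of Woodin cardinals, then $\LSA$ is consistent.
\end{thm}

If $\LSA$ holds and the Wadge rank of $Z$ is the largest Suslin cardinal, then $L(Z,\R)$ satisfies $\LSA$ \cite[Chapter 1]{ST}. This model satisfies $\DC$, so we may add $\DC$ to the conclusion of Theorem~\ref{conLSA}.

\begin{thm}\label{measures}\leavevmode
\begin{enumerate}
\item Under $\ZF+\AD$, the filters $\mu_{\omega_1}$ and $\mu_{\omega_2}$ are ultrafilters.
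\item Under $\ZF+\AD^++\DC$, if $\lambda$ is the largest Suslin cardinal, then $\lambda$ is regular and $\mu_\lambda$ is a $\lambda$-complete normal ultrafilter.
\end{enumerate}
\end{thm}

Part (1) is due to Solovay and to Martin and Paris; see \cite{Chan}. Part (2) combines three classical results. The $\lambda$-Suslin sets form a nonselfdual pointclass that is closed under both real quantifiers, has the scale property, and has prewellordering ordinal $\lambda$ \cite[Section 3]{Jackson}. The prewellordering ordinal of such a pointclass has the strong partition property \cite{KKMW}. Finally, $\lambda\to(\lambda)^{\omega+\omega}_2$ already implies the conclusion of (2) \cite{Kleinberg}.

By Theorems~\ref{conLSA} and~\ref{measures}(2), the hypothesis of Theorem~\ref{general} is consistent relative to a Woodin limit of Woodin cardinals. Hence Theorem~\ref{general} implies Theorem~\ref{main}.

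\begin{lem}\label{Wfacts}\leavevmode
\begin{enumerate}
\item $W\models\ZF+\AD^+$, $\power(\R)\cap W=\Gamma$ and $\Theta^W=\kappa$.
\item For $0<\alpha<\kappa$, the set $\Gamma_\alpha$ is a surjective image of $\R$ in $W$.
\item Every bounded subset of $\kappa$ in $V$ belongs to $W$.
\end{enumerate}
\end{lem}
\begin{proof}
The two equations in (1) hold for every member of the Solovay sequence \cite[Remark 2.1]{CLSSSZ}, and $\AD^+$ passes to inner models containing $\R$ \cite[Theorem 9.10]{Woodin}. For (2), every member of $\Gamma_\alpha$ is a continuous preimage of one fixed set of Wadge rank $\alpha$. For (3), let $X\subset\alpha<\kappa$ and take a surjection $\rho\colon\R\to\alpha$ in $W$. By the Coding Lemma \cite[Section 7D]{Mos}, applied in $V$, the set $\rho^{-1}[X]$ is projective in the prewellordering induced by $\rho$. So it belongs to $W$, and hence so does $X$.
\end{proof}

\begin{thm}[Woodin, \cite{Woodin}]\label{pmax}
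Assume $\ZF+\AD^+$.
\begin{enumerate}
\item $\Pmax$ is a subset of $H(\omega_1)$, is homogeneous, and adds no $\omega$-sequences of ordinals.
\item $\Pmax$ preserves $\omega_1$ and $\omega_2$, and forces $\lvert\R\rvert=\lvert\power(\omega_1)\rvert=\omega_2$.
\end{enumerate}
\end{thm}

The last assertion of (1) follows from $\sigma$-closure and $\DC_\R$. Part (2) is the basic analysis of $L(\R)[G]$, together with the fact that every subset of $\omega_1$ in the extension lies in $L(\R)[G]$; see also \cite[Section 1.4]{LS}.

By Lemma~\ref{Wfacts}(3) and Theorem~\ref{pmax}, the models $V$, $W$ and $M$ have the same $\omega_1$, the same $\omega_2$ and the same $\kappa\cap\Cof(\omega)$. Moreover, $\omega_2^{\omega_1}=2^{\omega_1}=\omega_2$ in $M$.

\subsection{Main proofs}

\begin{lem}\label{covering}
For every $f\colon\kappa\to\Ord$ in $M$, there is a sequence $\langle Y_\alpha\mid\alpha<\kappa\rangle\in\HOD$ of sets of ordinals, each of order type less than $\kappa$, such that $f(\alpha)\in Y_\alpha$ for all $\alpha<\kappa$.
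\end{lem}
\begin{proof}
Let $\Phi(\eta,Z_0)$ be a $\Pmax$-name for $f$, and fix $\beta<\kappa$ with $Z_0\in\Gamma_\beta$. For $\alpha<\kappa$, define a partial function $F_\alpha$ from $\Gamma_\beta\times\Pmax$ to the ordinals by setting $F_\alpha(Z,p)=\zeta$ if, in $W$,
\[
\text{$\Phi(\eta,Z)$ is a name that $p$ forces to be a function sending $\alpha$ to $\zeta$.}
\]
Let $Y_\alpha$ be the range of $F_\alpha$. Then $f(\alpha)\in Y_\alpha$. The definition does not mention $Z_0$, so $\langle F_\alpha\mid\alpha<\kappa\rangle$ is ordinal definable. Hence $\langle Y_\alpha\mid\alpha<\kappa\rangle\in\HOD$, and each $F_\alpha$ is in $W$. In $W$, the set $\Gamma_\beta\times\Pmax$ is a surjective image of $\R$. Therefore the order type of $Y_\alpha$ is less than $\Theta^W=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{properties}]
If $f\colon\kappa\to\kappa$ is in $M$, then Lemma~\ref{covering} and the regularity of $\kappa$ in $V$ give a function $g\colon\kappa\to\kappa$ in $V$ with $f\leq g$ pointwise, namely $g(\alpha)=\sup(Y_\alpha\cap\kappa)$.

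(1) Since such a $g$ is bounded on each $\alpha<\kappa$, the cardinal $\kappa$ is regular in $M$. Every nonzero ordinal below $\kappa$ is a surjective image of $\R$, which has size $\omega_2$ in $M$. So $\kappa=\omega_3^M$.

(2) We may assume that $\mathcal{B}=\{B_\alpha\mid\alpha<\kappa\}$, with the enumeration in $M$. Identify $U$ with an ordinal by a bijection in $\HOD$. Lemma~\ref{covering} then gives $\langle\mathcal{Y}_\alpha\mid\alpha<\kappa\rangle\in\HOD$ with $B_\alpha\in\mathcal{Y}_\alpha\subset U$ and $\lvert\mathcal{Y}_\alpha\rvert<\kappa$. The set
\[
A=\{\gamma<\kappa\mid\forall\alpha<\gamma\ \forall B\in\mathcal{Y}_\alpha\ (\gamma\in B)\}
\]
is ordinal definable. It is in $\mu_\kappa$ by completeness and normality. So $A\in U$, and $A\setminus B_\alpha\subset\alpha+1$ for every $\alpha<\kappa$.

(3) Take $g\geq f$ as above and work in $V$. As $A\in\mu_\kappa$, there is a club $C\subset\kappa$ with $C\cap\Cof(\omega)\subset A$. Shrink $C$ so that its elements are greater than $\beta$ and closed under $g$. Let $\langle\gamma_\xi\mid\xi\leq\omega_2\rangle$ enumerate the first $\omega_2+1$ elements of $C$. These form a bounded subset of $\kappa$, so the sequence belongs to $W$ by Lemma~\ref{Wfacts}(3). It is as required, because $V$ and $M$ agree on $\kappa\cap\Cof(\omega)$.
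\end{proof}

\section{Forcing argument}

We now define a poset $\Q$ in $M$. A \emph{stem} is a function $s$ from a nonempty closed bounded subset of $\kappa$ into $\Gamma$. Its \emph{height} is $\hgt(s)=\max\dom(s)$. The domains of the stems will form a club, and their values will enumerate $\Gamma$. For stems $s,t$ and $A\subset\kappa$, write $t\leq_A s$ if
\[
t\uphar(\hgt(s)+1)=s\quad\text{and}\quad(\dom(t)\setminus\dom(s))\cap\Cof(\omega)\subset A.
\]
The conditions of $\Q$ are the pairs $(s,A)$, where $s$ is a stem and $A\in U$. They are preordered by
\[
(t,B)\leq(s,A)\iff t\leq_A s\ \text{ and }\ B\setminus(\hgt(t)+1)\subset A.
\]
Note that $s\cup\{(\beta,Z)\}\leq_A s$ whenever $Z\in\Gamma$ and $\beta$ is a successor ordinal with $\hgt(s)<\beta<\kappa$.

Theorem~\ref{general} follows from the next theorem.

\begin{thm}\label{forcing}
Let $H\subset\Q$ be $M$-generic and let $N=M[H]$. Then $N$ satisfies $\ZFC$ and $\kappa=\omega_3$, and $N$ satisfies that $\mu_\lambda\cap\HOD$ is an ultrafilter in $\HOD$ for every $\lambda\in\{\omega_1,\omega_2,\omega_3\}$.
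\end{thm}

We work in $M$ for the next three lemmas.

\begin{lem}\label{homogeneous}
$\Q$ is homogeneous.
\end{lem}
\begin{proof}
Given $(s,A)$ and $(t,B)$, take a successor ordinal $\beta<\kappa$ above both heights. Put $s'=s\cup\{(\beta,\emptyset)\}$ and $t'=t\cup\{(\beta,\emptyset)\}$. Then $(s',A\cap B)\leq(s,A)$ and $(t',A\cap B)\leq(t,B)$. The map $(u,E)\mapsto(t'\cup(u\setminus s'),E)$ is an isomorphism from the conditions below $(s',A\cap B)$ onto those below $(t',A\cap B)$.
\end{proof}

\begin{lem}\label{filtration}
The set of stems is the union of a $\subset$-increasing sequence $\langle S_\alpha\mid\alpha<\kappa\rangle$ such that $\lvert S_\alpha\rvert\leq\omega_2$ and every stem in $S_\alpha$ has height less than $\alpha$.
\end{lem}
\begin{proof}
Each stem $s$ is coded by a set of reals. Indeed, for any surjection $\rho\colon\R\to\hgt(s)+1$, we can recover $s$ from the prewellordering induced by $\rho$, the set $\rho^{-1}[\dom(s)]$, and the set $\{(x,y)\mid\rho(x)\in\dom(s)\land y\in s(\rho(x))\}$. Each set of reals in $M$ has a name given by a subset of $\Pmax\times\R$ in $W$, and this subset is coded by a member of $\Gamma$. Evaluating names by $G$ and decoding, we obtain a surjection $\pi$ from $\Gamma$ onto the set of stems. Let
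\[
S_\alpha=\{s\in\pi[\Gamma_\alpha]\mid\hgt(s)<\alpha\}.
\]
By Lemma~\ref{Wfacts}(2), $\lvert S_\alpha\rvert\leq\lvert\R\rvert=\omega_2$.
\end{proof}

\begin{lem}\label{distributive}
If $\langle D_\xi\mid\xi<\omega_2\rangle$ is a sequence of dense open subsets of $\Q$, then $\bigcap_{\xi<\omega_2}D_\xi$ is dense.
\end{lem}
\begin{proof}
Fix $(s^*,A^*)\in\Q$. We first find one set in $U$ that can serve as the second coordinate throughout.

\begin{claim}\label{oneset}
There is $A\in U$ with $A\subset A^*$ such that, for every stem $s$ and every $\xi<\omega_2$, there is $t\leq_A s$ with $(t,A)\in D_\xi$.
\end{claim}
\begin{proof}
Fix a well-ordering of $U$. For a stem $t$ and $\xi<\omega_2$, let $B_{t,\xi}$ be the least $B\in U$ with $(t,B)\in D_\xi$, if there is one. For each $\alpha<\kappa$, the sets $B_{t,\xi}$ with $t\in S_\alpha$ form a subset of $U$ of order type less than $\kappa$. So there are at most $\kappa$ sets $B_{t,\xi}$ in all. By Theorem~\ref{properties}(2), there is $A\in U$ such that every $A\setminus B_{t,\xi}$ is bounded. We may assume that $A\subset A^*$.

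Given $s$ and $\xi$, take $(t,B)\leq(s,A)$ in $D_\xi$. Then $B_{t,\xi}$ is defined. Choose a successor ordinal $\beta$ with $\hgt(t)<\beta<\kappa$ and $A\setminus\beta\subset B_{t,\xi}$, and let $t'=t\cup\{(\beta,\emptyset)\}$. Then $t'\leq_A s$ and $(t',A)\leq(t,B_{t,\xi})$. Since $D_\xi$ is open, $(t',A)\in D_\xi$.
\end{proof}

Fix such an $A$. For $\alpha<\kappa$, let $T_\alpha$ be the set of stems of the form
\[
\textstyle\bigcup X\cup\{(\alpha,\emptyset)\},\qquad\text{where $X\subset S_\alpha$ and $\lvert X\rvert\leq\omega_1$.}
\]
Then $\lvert T_\alpha\rvert\leq\omega_2^{\omega_1}=\omega_2$. By Claim~\ref{oneset} and the regularity of $\kappa$, there is a least $f(\alpha)<\kappa$ such that
\begin{equation}\label{closure}
\forall r\in T_\alpha\ \forall\xi<\omega_2\ \exists t\in S_{f(\alpha)}\ \bigl(t\leq_A r\ \land\ (t,A)\in D_\xi\bigr).
\end{equation}
Apply Theorem~\ref{properties}(3) to $A$ and $f$ to obtain $\langle\gamma_\xi\mid\xi\leq\omega_2\rangle$ with $s^*\in S_{\gamma_0}$. Fix a well-ordering of $S_{\gamma_{\omega_2}}$. By recursion on $\xi\leq\omega_2$, put
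\[
r_\xi=s^*\cup\bigcup_{\zeta<\xi}t_\zeta\cup\{(\gamma_\xi,\emptyset)\},
\]
and, if $\xi<\omega_2$, let $t_\xi$ be the least $t\in S_{\gamma_{\xi+1}}$ such that $t\leq_A r_\xi$ and $(t,A)\in D_\xi$.

We check that the recursion does not break down. At stage $\xi$, the stems $s^*$ and $t_\zeta$, for $\zeta<\xi$, form a $\leq_A$-decreasing chain in $S_{\gamma_\xi}$. In particular, their heights are less than $\gamma_\xi$. If $\xi$ is zero or a successor, the chain has a last element. If $\xi$ is a limit, the heights are cofinal in $\gamma_\xi$, because $\hgt(t_\zeta)\geq\gamma_\zeta$. In either case $\dom(r_\xi)$ is closed, so $r_\xi$ is a stem. Since $\gamma_\xi$ is in $A$ if it has cofinality $\omega$, the stem $r_\xi$ is $\leq_A$-below every member of the chain. If $\xi<\omega_2$, then the chain has size at most $\omega_1$, so $r_\xi\in T_{\gamma_\xi}$. Thus $t_\xi$ exists, by \eqref{closure} and $f(\gamma_\xi)<\gamma_{\xi+1}$.

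The condition $(r_{\omega_2},A)$ extends $(s^*,A^*)$ and every $(t_\xi,A)$. It therefore belongs to every $D_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forcing}]
By Lemma~\ref{distributive}, $\Q$ adds no $\omega_2$-sequences of ordinals. So the first three uncountable cardinals of $N$ are $\omega_1^V$, $\omega_2^V$ and $\kappa$, and $N$ has the same $\kappa\cap\Cof(\omega)$ as $V$.

Let $h$ be the union of the stems occurring in $H$, and let $C=\dom(h)$. Any stem can be extended to take any given value in $\Gamma$ at an arbitrarily large successor ordinal. Hence, by genericity, $C$ is a club in $\kappa$ and $h$ maps $C$ onto $\Gamma$. For each $A\in U$, the conditions $(s,B)$ with $B\subset A$ are dense. It follows that
\begin{equation}\label{tail}
\text{every $A\in U$ contains a tail of $C\cap\Cof(\omega)$.}
\end{equation}

The function $h$ shows that $\Gamma$ is well-orderable in $N$. Every set in $W$ is contained in $\Phi[\eta\times\Gamma]$ for some $\eta$, and so is well-orderable in $N$. Every set in $M$ is contained in the image of a set in $W$ under evaluation by $G$, and every set in $N$ is contained in the image of a set in $M$ under evaluation by $H$. Therefore $N\models\ZFC$.

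Now let $\lambda\in\{\omega_1,\omega_2,\kappa\}$, and let $X\subset\lambda$ be ordinal definable in $N$. The poset $\Q$ is definable in $M$ from $\kappa$, $\Gamma$ and $U$. By Lemma~\ref{homogeneous}, $X$ is definable in $M$ from $\Gamma$, $U$ and ordinals. By the homogeneity of $\Pmax$, it is definable in $W$ from $\Gamma$, $U$ and ordinals. Since $W$, $\Gamma$ and $U$ are ordinal definable in $V$, we conclude that $X\in\HOD^V$.

If $\lambda=\kappa$, then one of $X$ and $\kappa\setminus X$ is in $U$, and that set is in $\mu_\kappa^N$ by \eqref{tail}. If $\lambda$ is $\omega_1$ or $\omega_2$, then Theorem~\ref{measures}(1) gives a club $D\subset\lambda$ in $V$ such that $D\cap\Cof(\omega)$ is contained in $X$ or in $\lambda\setminus X$. By Lemma~\ref{Wfacts}(3), $D\in W\subset N$. So again one of $X$ and $\lambda\setminus X$ is in $\mu_\lambda^N$.

Finally, $\mu_\lambda^N$ is a proper filter that is ordinal definable in $N$. Its restriction to $\HOD^N$ is therefore an element of $\HOD^N$, and we have just shown that it is an ultrafilter there.
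\end{proof}

This proves Theorem~\ref{general}, and with it Theorem~\ref{main}.

\section{Final remark}

The argument applies the completeness, normality and maximality of $\mu_\kappa$ only to sets and sequences in $\HOD$. It also never uses $\kappa<\Theta$. So the same proof gives the following.

\begin{thm}
Assume $\ZF+\AD^+$. The conclusion of Theorem~\ref{general} holds for every regular member $\kappa\leq\Theta$ of the Solovay sequence such that $\mu_\kappa\cap\HOD$ is a $\kappa$-complete normal ultrafilter in $\HOD$.
\end{thm}

Unlike \cite{AGHS}, we have not computed the $\HOD$ of the final model. All that Theorem~\ref{main} requires is that its sets of ordinals lie in $\HOD^V$. The method depends on $\kappa=\Theta^W$, and we make no claim about cardinals above $\omega_3$, for which see \cite{BLS}.

\end{document}
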